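\documentclass[11pt,a4paper]{article}
\usepackage[vmargin=24mm,hmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\begin{center}
{\Large\bf Global large-data strong solutions to the 2D barotropic\\[1mm]
compressible Navier--Stokes equations with\\[1mm]
sublinear bulk viscosity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} We study the barotropic compressible Navier--Stokes
equations in the plane with far-field vacuum, pressure $\rho^\gamma$,
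$\gamma>1$, constant shear viscosity and bulk viscosity $\lambda(\rho)$.
Large-data global strong solutions were recently obtained for
$\lambda(\rho)=\rho$. We prove that the growth
$\lambda(\rho)\gtrsim\rho/(\log\rho)^{1/5}$ suffices, without smallness or
symmetry, and that the density stays bounded uniformly in time. For each
initial datum the result also covers growth like $\rho^\beta$ for $\beta$ in
an interval $(\beta_0,1)$. The main step is a cancellation estimate for the
signed integral of the effective viscous flux along a particle path. It gains
a power of the logarithm over the known bound for the integral of the supremum
norm.

\medskip
\noindent{\bf AMS Subject Classification 2020:}\quad 35Q35; 35B65; 76N10.

\section{Introduction and main results}

This paper deals with the system
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\Div(\rho u)=0,\\
(\rho u)_t+\Div(\rho u\otimes u)+\nabla P
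=\mu\Delta u+\nabla\bigl((\mu+\lambda(\rho))\Div u\bigr)
\end{cases}
\end{equation}
for a density $\rho\ge0$ and a velocity $u$ on $\R^2$. Here $P=\rho^\gamma$,
$\gamma>1$, and $\mu>0$ is constant. The density vanishes at infinity, and
\begin{equation}\label{init}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0 .
\end{equation}

For constant viscosities there are global strong solutions near equilibrium
\cite{MN} and global weak solutions for large data \cite{Lions,FNP}, but
regularity for general large data is open in two dimensions. Vaigant and
Kazhikhov \cite{VK} discovered that a growing bulk viscosity
$\lambda=\rho^\beta$, $\beta>3$, gives regularity for data of any size. Jiu,
Wang and Xin \cite{JWX} admitted vacuum. Huang and Li lowered the exponent to
$\beta>4/3$, first on the torus \cite{HL1} and then in the plane \cite{HL2},
where they used the local theory of Li and Liang \cite{LL}.

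Fan, Jiang, Li and L\"u \cite{FJLL} recently reached all $\beta>1$, and also
$\lambda=\rho\log^\alpha(e+\rho)$ with $\alpha>1/2$. The linear law
$\lambda=\rho$ was then settled by Li, Liang and Ye \cite{LLY} in the plane
and by Fan, Huang and Lei \cite{FHL} on the torus. For a different system, the
heat-conducting one with degenerate conductivity, Lei and Song \cite{LS} treat
laws of the form $\rho(1+\rho)^{-\eps}/\log\log(e^e+\rho)$.

The work closest to ours is \cite{LLY}. Its argument shows, roughly, that
doubling the maximum of the density at height $r$ costs dissipation of order
$\lambda(r)/(r\log r)$. Over dyadic heights these costs have an infinite sum
when $\lambda(r)=r$. They have a finite sum when $\lambda(r)=r/\log^\alpha r$,
however small $\alpha>0$ is. We raise the cost to
$\lambda(r)/(r\log^{4/5}r)$.

We write $h=2\mu+\lambda$ and assume, for some $K\ge1$ and $\eps\ge0$, that
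\begin{gather}
0\le\lambda\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad
r|h'(r)|\le Kh(r),\qquad h(r)\le K(1+r^\gamma),\label{H1}\\
h(r)\ge \frac{r^{1-\eps}}{K\log^{1/5}(e+r)}\qquad\text{for }r\ge1.\label{H2}
\end{gather}
Function spaces and unmarked spatial integrals are over $\R^2$, and
$\|\cdot\|_p$ is the $L^p$ norm. Fix $q>2$, $a\in(1,2)$ and $\eta_0>0$, and
let $\bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2)$. The data are those of
\cite{LLY}:
\begin{equation}\label{data}
\rho_0\ge0,\quad M=\int\rho_0>0,\quad
\bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\quad
\nabla u_0,\ \sqrt{\rho_0}\,u_0\in L^2 .
\end{equation}

\begin{definition}[Strong solution]\label{def}
A strong solution on $[0,T]$ satisfies \eqref{sys} almost everywhere, takes
the data \eqref{init}, and has the regularity
\begin{align*}
&\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\qquad
\bar x^a\rho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
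&\rho u,\ \sqrt\rho\,u\in C([0,T];L^2),\qquad
\nabla u,\ \bar x^{-1}u,\ \sqrt{t\rho}\,u_t\in L^\infty(0,T;L^2),\\
&\nabla u\in L^2(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{1,q}),\qquad
\sqrt t\,\nabla u\in L^2(0,T;W^{1,q}),\\
&\sqrt\rho\,u_t,\ \sqrt t\,\nabla u_t,\ \sqrt t\,\bar x^{-1}u_t\in L^2(0,T;L^2).
\end{align*}
It is global if this holds for every $T>0$.
\end{definition}

\begin{theorem}[Global strong solution]\label{main}
Let $\mu>0$, $\gamma>1$ and $K\ge1$, and let the data satisfy \eqref{data}.
There are $\eps_0>0$ and $C$, depending only on $\mu,\gamma,K$ and the data,
with the following property. If $\lambda$ satisfies \eqref{H1} and \eqref{H2}
with $0\le\eps\le\eps_0$, then \eqref{sys}--\eqref{init} has a unique global
strong solution, and
\[
\|\rho(t)\|_\infty\le C,\qquad \int_{|x|<C(1+t)}\rho(t)\ge\frac M2
\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The choice $\eps=0$ is admissible for all data. Hence the problem is globally
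well posed, for all data \eqref{data} and all $\gamma>1$, when
\[
\lambda(\rho)=\frac{\rho}{\log^\alpha(e+\rho)},\qquad \alpha\le\frac15 .
\]
The case $\alpha=0$ is \cite[Theorem 1.1]{LLY}. The theorem also applies to
$\lambda=\rho(1+\rho)^{\beta-1}$ for $1-\eps_0\le\beta\le1$, a range that
depends on the data.

One would like a fixed $\beta<1$, or even every $\beta>0$, to work for all
data. We neither prove nor disprove this, and we do not claim that $1/5$ is
optimal. The following example, in the spirit of Vaigant \cite{V}, shows that
for $\beta<1$ bounded energy and dissipation do not prevent blow-up once a
rough force is allowed.

\begin{proposition}\label{forced}
Let $\lambda\in C^\infty((0,\infty))$ satisfy \eqref{H1} and
$h(r)\le K(1+r^\beta)$, where $0\le\beta<1$. There are $T<\infty$, $s>1$,
$p>2$ and $f\in L^s(0,T;L^2\cap L^p)$ such that \eqref{sys}, with $\rho f$
added on the right of the momentum equation, has a smooth solution on $[0,T)$
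with data satisfying \eqref{data}, bounded energy, finite total dissipation,
and $\|\rho(t)\|_\infty\to\infty$ as $t\to T$. If $\beta+\gamma<2$, one can
take $s=2$.
\end{proposition}

\noindent\textbf{Methodology.}
Suppose that $\rho\le R$, and put $L=\log R$. The density on a particle path
$X$ is governed by $\int G(t,X(t))\,dt$, where $G=h\Div u-P$. We measure time
by a clock $\int g\,dt$, which is essentially $RL$ times the dissipated
energy. The estimates of \cite{FJLL,LLY} amount to
$\int\|G\|_\infty\,dt\lesssim\int g\,dt$. We keep the sign of $G$ and prove
\[
\Big|\int_s^tG(\tau,X(\tau))\,d\tau\Big|
\le CL^{2/5}+CL^{-1/5}\int_s^tg\,d\tau .
\]
Up to a commutator, the integral on the left is a potential of the increment
of the Lagrangian velocity between the times $s$ and $t$. Over $n$ units of
the clock this increment, suitably normalized, is trivially at most $n$. We
show that it is $O(n^{2/3})$ for $n\le L^{3/5}$.

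The gain has two sources. First, the time integral of $h\Div u$ along a path
is an increasing function of the Jacobian of the flow, and this bounds the
increment on average in time. Second, a pointwise bound is available when the
clock is speeding up, which is the case that time averages miss. The
commutator is controlled by a dyadic subdivision of the kind used for Young's
integral \cite{Young}. The estimates for the increment and for the commutator
feed each other in an induction on $n$.

The density moments go back to \cite{VK}, and the logarithmic energy estimate
to \cite{Des,HL1}. We use both in the form given in \cite{FJLL,LLY}, from
which we also take the bounded pressure test and the summation over density
levels.

Section~\ref{pre} fixes notation. Section~\ref{apriori} contains the a priori
estimates and ends with the flux bound above. Section~\ref{dens} bounds the
density, and Section~\ref{proof} proves Theorem~\ref{main}.
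Proposition~\ref{forced} is proved in the Appendix.

\section{Preliminaries}\label{pre}

Let $\theta(r)=\int_1^rh(z)z^{-1}\,dz$. Existence and uniqueness will be
deduced from the following result for superlinear laws.

\begin{lemma}[{\cite[Theorem 1.2]{FJLL}}]\label{exist}
Let $0\le\lambda\in C^1([0,\infty))\cap C^2((0,\infty))$. Suppose that
$r|h'(r)|/h(r)$ is bounded and that $\theta(r)\ge c\,r\log(e+r)$ for large
$r$, with $c>0$. Then data satisfying \eqref{data} generate a unique global
strong solution.
\end{lemma}

Until Section~\ref{proof}, $\lambda$ satisfies \eqref{H1}--\eqref{H2} with
$\eps\le(\gamma-1)/(16\gamma)$, and $(\rho,u)$ is a strong solution on
$[0,T]$. Constants $C,c>0$ depend only on $\mu,\gamma,K$ and the data, and
never on $T$ or $\eps$. Mass and momentum are conserved, and after a Galilean
transformation $\int\rho u=0$. Since $\nabla u\in L^1(0,T;L^\infty)$, the flow
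is bi-Lipschitz. The letter $X$ denotes a particle path.

We put $D_t=\partial_t+u\cdot\nabla$, $\dot u=D_tu$,
$\nabla^\perp=(-\partial_2,\partial_1)$ and
\begin{gather*}
d=\Div u,\qquad \omega=\curl u=\partial_1u_2-\partial_2u_1,\qquad G=hd-P,\\
\langle v,v'\rangle=\int\rho\,v\cdot v',\qquad
\|v\|_\rho^2=\langle v,v\rangle,\qquad
E=\frac12\|u\|_\rho^2+\frac{\|P\|_1}{\gamma-1},\\
D=\int(\mu\omega^2+hd^2),\qquad
A^2=\int\Big(\mu\omega^2+\frac{G^2}h\Big),\qquad B=\|\dot u\|_\rho,\\
\ell(t)=\log(e+t),\qquad \bar r(t)=\max\{e,\|\rho(t)\|_\infty\}.
\end{gather*}
Then $\|\nabla u\|_2^2\le CD$, $|A-\sqrt D|\le C\|P\|_2$, and
\begin{equation}\label{basic}
E'=-D,\qquad \rho\dot u=\nabla G+\mu\nabla^\perp\omega,\qquad
D_t\theta(\rho)+P=-G\quad\text{where }\rho>0 .
\end{equation}
Integrations by parts involving $u$ are justified with logarithmic cutoffs and
the Hardy inequality for $u/(|x|\log|x|)$ near infinity.

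Let $\BB_r$ denote a disc of radius $r$, and $f_{\BB_r}$ the mean of $f$ over
it. The following standard inequalities hold with absolute constants:
\begin{gather}
\|f\|_p\le C\sqrt p\,\|f\|_2^{2/p}\|\nabla f\|_2^{1-2/p},\qquad
\|\nabla^2\Delta^{-1}f\|_p\le Cp\|f\|_p\qquad(p\ge2),\label{GN}\\
\|f-f_{\BB_r}\|_{L^p(\BB_r)}\le C\sqrt p\,r^{2/p}\|\nabla f\|_2
\qquad(p\ge2),\label{Poi}\\
|f(x)-f(y)|\le C|x-y|^{1-2/p}\|\nabla f\|_p\qquad(p\ge4),\label{Mor}\\
|f_{\BB_r}-f_{\BB_{r'}}|\le C\sqrt{\log(r/r')}\,\|\nabla f\|_2
\qquad(\text{concentric discs},\ r\ge2r').\label{means}
\end{gather}

For a vector field $v$ we write $\rho v=\nabla\Pi[v]+\nabla^\perp\Omega[v]$,
where
\[
\Pi[v]=\Delta^{-1}\Div(\rho v)
=\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\cdot(\rho v)(y)\,dy,\qquad
\Omega[v]=\Delta^{-1}\curl(\rho v).
\]
Suppose that $D_tv=\dot u$. Applying $\Delta^{-1}\Div$ and $\Delta^{-1}\curl$
to $(\rho v)_t+\partial_j(\rho vu_j)=\rho\dot u$ gives
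\begin{equation}\label{pot}
D_t\Pi[v]=G+F[v],\qquad D_t\Omega[v]=\mu\omega+F^\perp[v].
\end{equation}
Here $F[v]=[u_j,\partial_j\partial_i\Delta^{-1}](\rho v_i)$, and $F^\perp[v]$
has $\partial_i^\perp$ in place of $\partial_i$. The commutator theorem
\cite{CRW} and $\|u\|_{\rm BMO}\le C\|\nabla u\|_2$ give
\begin{equation}\label{CRW}
\|F[v]\|_p+\|F^\perp[v]\|_p\le C_p\sqrt D\,\|\rho v\|_p\qquad(1<p<\infty).
\end{equation}
The kernel of $F$ is bounded by $C|u(x)-u(y)||x-y|^{-2}$. Hence, by
\eqref{Mor},
\begin{equation}\label{Fpt}
|F[v](x)|\le C\|\nabla u\|_p\int\frac{(\rho|v|)(y)}{|x-y|^{1+2/p}}\,dy
\qquad(p\ge4).
\end{equation}
With $\psi=\Pi[u]$, equations \eqref{basic} and \eqref{pot} give
\begin{equation}\label{VK}
D_t(\theta(\rho)+\psi)+P=F[u].
\end{equation}

For a time $s$, let $u^s$ solve $D_tu^s=0$ with $u^s(s)=u(s)$, forward and
backward in time. The \emph{Lagrangian increment} is
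\[
w^s=u-u^s,\qquad\text{so that}\qquad w^s(t,X(t))=u(t,X(t))-u(s,X(s)).
\]
It satisfies $D_tw^s=\dot u$, so \eqref{pot} applies to it. The flow preserves
the measure $\rho\,dx$. Therefore $\|w^s(t)\|_\rho$ is symmetric in $(s,t)$,
obeys the triangle inequality, and is at most $|\int_s^tB|$.

\begin{lemma}\label{start}
For each $t\in(0,T]$ there is a positive time $\sigma\in(t-1,t)$ with
$D(\sigma)\le C$.
\end{lemma}

\begin{proof}
For $t\ge1$ use $\int_0^TD\le E(0)$. At all sufficiently small times we have
$\rho\le\|\rho_0\|_\infty+1$ and $\|\nabla u^0\|_2\le2\|\nabla u_0\|_2$, so
\[
\tfrac12(\|w^0\|_\rho^2)'=\langle\dot u,u-u^0\rangle
=-D+\int(Pd+G\Div u^0+\mu\omega\curl u^0)\le-\tfrac12D+C .
\]
Since $w^0(0)=0$, it follows that $\int_0^\tau D\le C\tau$ for small $\tau$.
This covers $t<1$.
\end{proof}

\section{The a priori estimates}\label{apriori}

The first three lemmas adapt estimates of \cite{FJLL,LLY} to our hypotheses.
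We write $L^p(\rho)$ for $L^p(\rho\,dx)$.

\begin{lemma}\label{decay}
For $p\ge2$ and $t\le T$,
\begin{gather}
\int\rho|x|\le C(1+t),\qquad
\|u\|_{L^p(\rho)}\le C\sqrt{p\,\ell(t)D(t)},\label{umom}\\
E(t)\le C(1+t)^{-c},\qquad \int_0^T\ell^2D\,dt\le C.\label{Edec}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from $\|\rho u\|_1\le C$. Let $U_k$ be the disc of
radius $2^k(e+t)$ about the origin, and put $V_0=U_0$ and
$V_k=U_k\setminus U_{k-1}$. Then $V_k$ carries mass at most $C2^{-k}$. Take
$m=(8+2\gamma')\ell(t)$, where a prime on an exponent denotes its conjugate.
Interpolation between $L^1$ and $L^\gamma$ gives
$\|\rho\|_{L^{m'}(V_k)}\le C2^{-k/2}$. By H\"older's inequality and
\eqref{Poi},
\[
\int_{V_k}\rho|u-u_{U_k}|^p\le C2^{-k/4}(Cp\,\ell D)^{p/2}.
\]
Also $|u_{U_k}-u_{U_0}|\le C\sqrt{kD}$ by \eqref{means}, and
$\sum_k2^{-k}k^{p/2}\le(Cp)^{p/2}$. This proves the second bound for
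$u-u_{U_0}$. Since $\int\rho u=0$, we have
$M|u_{U_0}|\le\int\rho|u-u_{U_0}|$, and \eqref{umom} follows.

Next let $b=\rho/(1+\rho)$, which is bounded in $L^1\cap L^\infty$. By
\eqref{pot},
\[
\frac d{dt}\int b\psi+\int bP=\int\bigl(bhd+bF[u]+b^2\psi d\bigr).
\]
The energy bounds $\int b^2h$ and $\|\rho u\|_{2\gamma/(\gamma+1)}$, and hence
also $\|\psi\|_{2\gamma}$. By \eqref{CRW}, the right side is at most
$C\sqrt D$. Thus $\int_0^t\!\int bP\le C\sqrt t$ for $t\ge1$. We now use
$P\le\eta^{\gamma-1}\rho+2bP/\eta$ with $\eta=t^{-1/4}$, and \eqref{umom} with
$p=2$, to get
\[
tE(t)\le\int_0^tE\le C\bigl(\ell(t)+t^{1-(\gamma-1)/4}+t^{3/4}\bigr).
\]
Together with $\int_t^TD\le E(t)$, this gives \eqref{Edec}.
\end{proof}

\begin{lemma}\label{energy}
For almost every $t$,
\begin{gather}
\|\nabla u\|_4^2\le C\sqrt{\bar r\log\bar r}\,AB+C\|P\|_4^2,\label{u4}\\
|(A^2)'+2B^2|\le B^2+C\bar r\log\bar r\;D(A^2+D)+C\sqrt D\,\|P\|_4^2.\label{AB}
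\end{gather}
\end{lemma}

\begin{proof}
By \eqref{basic} and \eqref{H1},
\begin{equation}\label{ell}
\|\nabla G\|_2+\|\nabla\omega\|_2\le C\sqrt{\bar r}\,B,\qquad
\|G\|_2\le C\bar r^{\gamma/2}A .
\end{equation}
With $\eta=1/(2\log\bar r)$, H\"older's inequality and \eqref{GN} give
\[
\|G^2/h\|_2\le CA^{1-\eta}\|G\|_{2(1+\eta)/\eta}^{1+\eta}
\le C\eta^{-1/2}A^{1-\eta}\|G\|_2^\eta\|\nabla G\|_2
\le C\sqrt{\bar r\log\bar r}\,AB .
\]
The same bound holds for $\|\omega\|_4^2$, and \eqref{u4} follows.

Multiply the momentum equation in \eqref{basic} by $2\dot u$, and use
$\Div\dot u=D_td+d^2-2\det\nabla u$ and $\curl\dot u=D_t\omega+\omega d$. With
$\nu=\rho h'/h\in[-K,K]$, this gives
\[
(A^2)'+2B^2=4\int G\det\nabla u
-\int\Big(\mu\omega^2+(1+\nu)\frac{G^2}h+2(1+\nu-\gamma)\frac{GP}h\Big)d .
\]
By the Hardy space estimate for Jacobians \cite{CLMS}, the first term is at
most $C\|\nabla G\|_2D$ in absolute value. The second is at most
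$C\sqrt D(\|\omega\|_4^2+\|G^2/h\|_2+\|P\|_4^2)$. Young's inequality gives
\eqref{AB}.
\end{proof}

For the rest of this section we fix $S\le T$ and $R\ge R_*$ such that
\begin{equation}\label{hyp}
\bar r(t)\le R,\qquad \ell(t)\le R,\qquad \bar r(t)^\eps\le2\ell(t)^{1/4}
\qquad(0\le t\le S),
\end{equation}
and we put $L=\log R$. The threshold $R_*\ge e^8$ depends on the same
quantities as $C$ and will be enlarged finitely many times. No constant
depends on $R$ or $S$.

\begin{lemma}\label{press}
On $[0,S]$ we have $\|P\|_2+\|P\|_4\le R^{(\gamma-1)/4}$.
\end{lemma}

\begin{proof}
Let $p=4\gamma$, $\kappa=L^{1/5}\bar r^{\,\eps}$ and
$\mathcal M=1+\int\rho\,(\theta(\rho)+\psi)_+^{p-1}$. By Sobolev's inequality,
the energy bound and interpolation with the mass,
\[
\|\psi\|_p\le C\|\rho u\|_{2p/(p+2)}\le C\|\rho\|_{p/2}^{1/2}
\le C\|\rho\|_p^{(p-2)/(2p-2)} .
\]
Hence $\int\rho|\psi|^{p-1}\le C\|\rho\|_p^{p/2}$, and $\mathcal M(0)\le C$.
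Condition \eqref{H2} gives $\rho\le C\kappa(1+\theta(\rho)_+)$. Therefore
$\|\rho\|_p^p\le C\kappa^{p-1}(\mathcal M+\|\rho\|_p^{p/2})$, and so
\begin{equation}\label{rp}
1+\|\rho\|_p^p\le C\kappa^{2(p-1)}\mathcal M .
\end{equation}
Since $\rho^{1/(L-1)}\le e^2$, H\"older's inequality and \eqref{umom} give
\[
\|\rho u\|_p^p\le\Big(\int\rho^{1+(p-1)L'}\Big)^{1/L'}\|u\|_{L^{pL}(\rho)}^p
\le C(1+\|\rho\|_p^p)(L\ell D)^{p/2}.
\]
From \eqref{VK}, \eqref{CRW}, \eqref{rp} and \eqref{hyp} we now obtain
\[
\mathcal M'\le C\mathcal M^{\frac{p-2}{p-1}}\|\rho\|_p^{\frac1{p-1}}\|F[u]\|_p
\le C\kappa^2\sqrt{L\ell}\,D\mathcal M\le CL^{9/10}\ell D\mathcal M .
\]
By \eqref{Edec}, $\mathcal M\le\exp(CL^{9/10})$. Then \eqref{rp} gives
$\|P\|_4\le R^{2\gamma\eps}\exp(CL^{9/10})$, where
$2\gamma\eps\le(\gamma-1)/8$. Interpolation with $\|P\|_1\le C$ handles
$\|P\|_2$.
\end{proof}

We now define the clock. Put
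\[
H^2=A^2+\frac{R^{\gamma-1}}L,\qquad g=RLH^2+\frac{B^2}{H^2}.
\]
By Lemma~\ref{press}, $1+\|P\|_2+\|P\|_4\le H$ and
$cD\le H^2\le C(D+R^{\gamma-1}/L)$. Dividing \eqref{AB} by $H^2$ gives
\begin{equation}\label{logH}
\Big|(\log H^2)'+\frac{2B^2}{H^2}\Big|\le\frac{B^2}{H^2}+C(1+\bar rLD).
\end{equation}
For $0<s\le t\le S$, apply Lemma~\ref{start} at $s$ and integrate \eqref{logH}
from $\sigma$ to $t$. Since $\log H(\sigma)\le CL$, we find $\log H\le CRL$
(take $s=t$) and
\begin{equation}\label{clock}
\int_s^tg\le CL+CR^\gamma(t-s)+CRL\int_s^tD+CL\int_0^t\bar rD .
\end{equation}
The definition of $g$, together with \eqref{logH} and \eqref{u4}, also gives
\begin{equation}\label{g}
R^\gamma\le g,\qquad \sqrt{RL}\,B\le g,\qquad |(\log H)'|\le Cg,\qquad
\|\nabla u\|_4\le\frac{Cg}{\sqrt{RLH}} .
\end{equation}

An \emph{$n$-window} is a compact interval $I\subset(0,S]$ with
$\int_Ig\le n$. We only use $0<n\le L$. If $H_+$ and $H_-$ are the maximum and
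minimum of $H$ on $I$, then
\begin{equation}\label{osc}
H_+\le e^{Cn}H_-\le R^CH_- .
\end{equation}
We normalize the increment by setting
$\delta(s,t)=\sqrt{RL}\,\|w^s(t)\|_\rho$, and we define the commutator error
$Y^s$ by
\begin{equation}\label{Y}
Y^s(t,X(t))=\Pi[w^s](t,X(t))-\int_s^tG(\tau,X(\tau))\,d\tau
=\int_s^tF[w^s](\tau,X(\tau))\,d\tau .
\end{equation}
The two quantities to be estimated are
\[
W(n)=\sup\delta(s,t),\qquad Z(n)=\sup\|Y^s(t)\|_\infty,
\]
where the suprema run over all $n$-windows $[s,t]$. Both are nondecreasing,
and $W(n)\le n$ by \eqref{g}. If $s$ and $t$ lie in an $n$-window, in either
order, then at time $t$
\begin{equation}\label{w2}
\|\rho w^s\|_2\le\frac{W(n)}{\sqrt L},\qquad
\|F[w^s]\|_2+\|F^\perp[w^s]\|_2\le\frac{CW(n)}{\sqrt L}H .
\end{equation}
For $f=\Pi[w^s]$ or $f=\Omega[w^s]$ we have
$(\|f\|_2^2)'=\int(2fD_tf+f^2d)$ and
$\|f\|_4^2\le C\|f\|_2\|\rho w^s\|_2$. Both potentials vanish at time $s$, so
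\eqref{pot} and \eqref{ell} give
\begin{equation}\label{pot2}
\|\Omega[w^s](t)\|_2\le C\Big(1+\frac{W(n)}{\sqrt L}\Big)\Big|\int_s^tH\Big|,
\qquad \|\Pi[w^s](t)\|_2\le R^C\Big|\int_s^tH\Big| .
\end{equation}

\begin{lemma}\label{sup}
If $s$ and $t$ lie in an $n$-window, in either order, then
\begin{equation}\label{Pisup}
\|\Pi[w^s](t)\|_\infty\le C(1+W(n)).
\end{equation}
Moreover,
\begin{equation}\label{Zbase}
Z(n)\le CL^{3/2}n\,(n+R^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Write $w=w^s$ and $\Pi=\Pi[w]$, and let $p=8+\log H_+\le CRL$. Use
\eqref{umom} at the times $s$ and $t$, together with $\ell\le R$ and
\eqref{GN}. This gives
\[
\|\rho w\|_p+\|\nabla\Pi\|_p\le R^CH_+ .
\]
Since $|\int_s^tH|\le n/(RLH_-)$, \eqref{osc} and \eqref{pot2} give
$\|\Pi\|_2\le R^C/H_+$. Put $\zeta=R^{-k}/H_+$ and $\xi=R^k/H_+$. As
$H_+^{2/p}\le e^2$, we can fix the constant $k$ so large that
\begin{equation}\label{scales}
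\zeta^{1-2/p}\bigl(\|\rho w\|_p+\|\nabla\Pi\|_p\bigr)+\xi^{-1}\|\Pi\|_2
\le R^{-1}.
\end{equation}
For discs centred at $x$, \eqref{Mor}, \eqref{means} and \eqref{w2} now give
\[
|\Pi(x)|\le|\Pi(x)-\Pi_{\BB_\zeta}|+|\Pi_{\BB_\zeta}-\Pi_{\BB_\xi}|
+|\Pi_{\BB_\xi}|\le C+C\sqrt L\,\|\rho w\|_2\le C(1+W(n)).
\]

For \eqref{Zbase}, use \eqref{Fpt} with exponent $L$ and split the integral at
distance $\zeta$. Estimate the outer part by the Cauchy--Schwarz inequality.
Estimate the inner part by H\"older's inequality, noting that
$(1+2/L)p'\le10/7$. Then
\begin{align*}
\|F[w]\|_\infty
&\le C\|\nabla u\|_L\,\zeta^{-2/L}
\bigl(\sqrt L\,\|\rho w\|_2+\zeta^{1-2/p}\|\rho w\|_p\bigr)\\
&\le C(n+R^{-1})H^{2/L}\|\nabla u\|_L .
\end{align*}
By \eqref{GN}, \eqref{ell} and $\|P\|_L\le H^{2/L}R^{\gamma(1-2/L)}$,
\[
H^{2/L}\|\nabla u\|_L
\le CL^{3/2}(H^2)^{2/L}\bigl(\sqrt R\,B+R^\gamma\bigr)^{1-2/L}\le CL^{3/2}g .
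\]
Integration in \eqref{Y} finishes the proof.
\end{proof}

Estimate \eqref{Zbase} is useful only on very short windows. The next lemma
passes from one window size to twice that size.

\begin{lemma}\label{double}
If $2n\le L$, then
\[
Z(2n)\le2Z(n)+C\sqrt{\frac{n+\log L}L}\;W(n)+L^{-3}.
\]
\end{lemma}

\begin{proof}
Split a $2n$-window $[s,t]$ into $n$-windows $[s,m]$ and $[m,t]$. The field
$v=u^m-u^s$ satisfies $D_tv=0$ and $\sqrt R\,\|v\|_\rho\le W(n)/\sqrt L$.
Along a path $X$, \eqref{Y} gives
\[
Y^s(t)-Y^s(m)-Y^m(t)=\Pi[v](t)-\Pi[v](m).
\]
We estimate the right side. Put $\xi=L/(RH_-)$. By \eqref{g} and \eqref{osc},
\begin{equation}\label{xi}
\int_s^t\|\nabla u\|_4\le C\xi^{1/2},\qquad R\xi H_+\le Le^{Cn}.
\end{equation}
Split the kernel of $\Pi$ smoothly into a far part $k_\xi(z)$, supported in
$|z|\ge\xi$, and a near part, supported in $|z|\le2\xi$.

\emph{The far part.} Since $D_tv=0$ and $|\nabla k_\xi|\le C|z|^{-2}$,
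inequality \eqref{Mor} gives
\[
\Big|\frac d{d\tau}\int k_\xi(X-y)\cdot\rho v\,dy\Big|
\le C\|\nabla u\|_4\int_{|X-y|\ge\xi}\frac{\rho|v|\,dy}{|X-y|^{3/2}}
\le C\xi^{-1/2}\|\nabla u\|_4\sqrt R\,\|v\|_\rho .
\]
By \eqref{xi}, the far part changes by at most $C\sqrt R\,\|v\|_\rho$ between
$m$ and $t$.

\emph{The near part.} We bound it separately at each time $\tau\in\{m,t\}$.
Let $\zeta<\xi$. By the Cauchy--Schwarz inequality, the annulus
$\zeta\le|y-X(\tau)|\le2\xi$ contributes at most
$C\sqrt{R\log(2\xi/\zeta)}\,\|v\|_\rho$.

Let $U$ be the remaining disc of radius $\zeta$, and let
$M_U\le\pi R\zeta^2$ be its mass. By \eqref{Mor}, any two paths satisfy
$\bigl|\frac d{d\sigma}|X-\tilde X|^{1/2}\bigr|\le C\|\nabla u\|_4$. So the
particles of $U$ stay within distance $C\xi$ of $X$ throughout $[s,t]$. Apply
\eqref{Poi} to $u(s)$ and to $u(m)$ on the discs of this radius about $X(s)$
and $X(m)$. Since the flow preserves mass, there is a constant vector $v_0$
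with
\[
\Big(\int_U\rho|v-v_0|^4\Big)^{1/4}\le\Lambda:=CR^{1/4}\xi^{1/2}H_+ .
\]
In particular, $|v_0|M_U^{1/2}\le\|v\|_\rho+M_U^{1/4}\Lambda$. Because
$\rho\le R$, we have $\int_U\rho\,|y-X|^{-1}\,dy\le C\sqrt{RM_U}$. Treating
$v-v_0$ by H\"older's inequality, we obtain
\[
\int_U\frac{\rho|v|\,dy}{|y-X|}
\le C|v_0|\sqrt{RM_U}+CR^{3/4}\zeta^{1/2}\Lambda
\le C\sqrt R\,\|v\|_\rho+C(\zeta/\xi)^{1/2}Le^{Cn}.
\]
Choose $\log(\xi/\zeta)=C'(n+\log L)$ with $C'$ large. Then the last term is
at most $L^{-3}/2$, and the lemma follows.
\end{proof}

The next lemma contains the two inequalities that improve on $W(n)\le n$.

\begin{lemma}\label{incr}
Let $[s,t]$ be an $n$-window with $s<t$. Then
\begin{equation}\label{ptw}
\delta(s,t)^2\le Cn+C(1+W(n))\,RL\,H(s)\int_s^tH .
\end{equation}
If also $n\le L^{3/5}$ and $Z(n)\le1+n$, then
\begin{equation}\label{avg}
\frac1{t-s}\int_s^t\delta(s,\tau)^2\,d\tau
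\le Cn\Big(1+Z(n)+\frac n{\sqrt L}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma,\tau\in[s,t]$, in either order,
\[
\|w^\sigma(\tau)\|_\rho^2=\|u(\sigma)\|_\rho^2-\|u(\tau)\|_\rho^2
+2\langle w^\sigma,u\rangle(\tau).
\]
Moreover, $|(\|u\|_\rho^2)'|=2|D-\int Pd|\le CH^2$. Writing $\rho w^\sigma$ in
terms of its potentials and integrating by parts, we get
\begin{equation}\label{polar}
\delta(\sigma,\tau)^2\le Cn
-2RL\int\bigl(\Pi[w^\sigma]\,d+\Omega[w^\sigma]\,\omega\bigr)(\tau).
\end{equation}

\emph{Proof of \eqref{ptw}.} The function $\Pi=\Pi[w^t]$ vanishes at time $t$,
and
\[
\frac d{d\tau}\int\frac{\Pi^2}h
=\int\frac{2\Pi(G+F[w^t])}h+\int\Big(1+\frac{\rho h'}h\Big)\frac{\Pi^2d}h .
\]
By \eqref{w2} and \eqref{Pisup}, the right side is at most
$C(1+W(n))H\|\Pi/\sqrt h\|_2$ in absolute value. Hence
\[
\|(\Pi/\sqrt h)(s)\|_2\le C(1+W(n))\int_s^tH .
\]
Insert this bound and \eqref{pot2} into \eqref{polar}, with $\sigma=t$ and
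$\tau=s$.

\emph{Proof of \eqref{avg}.} Let $\Theta$ and $\Xi$ solve $D_t\Theta=hd$ and
$D_t\Xi=P$ and vanish at time $s$. Then
\[
\Pi[w^s]=\Theta-\Xi+Y^s .
\]
Label the particles by their positions $y$ at time $s$, and let $J(\tau,y)$ be
the Jacobian of the flow. Along a path, $J_\tau=Jd$ and $\rho=\rho(s,y)/J$.
Therefore, in vacuum as well,
\[
\Theta=\phi_y(J),\qquad
\phi_y(J)=\int_1^Jh\Big(\frac{\rho(s,y)}z\Big)\frac{dz}z .
\]
The function $\phi_y$ is increasing and vanishes at $1$. This gives the sign
on which the proof rests:
\begin{equation}\label{sign}
\int_s^t\Big(\int\Theta\Div u\Big)d\tau
=\int\Big(\int_1^{J(t,y)}\phi_y(z)\,dz\Big)dy\ge0 .
\end{equation}

We bound the other terms in $L^2$. Since $D_tY^s=F[w^s]$ and $|Y^s|\le Z(n)$,
we have $(\|Y^s\|_2)'\le\|F[w^s]\|_2+Z(n)\|d\|_2$. By \eqref{w2},
\[
\|Y^s(\tau)\|_2\le C\Big(Z(n)+\frac n{\sqrt L}\Big)\int_s^tH .
\]
For $\Xi$ we first bound the Jacobian. Let $s\le\sigma\le\tau\le t$. We use
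$h\ge2\mu$, then \eqref{Y}, \eqref{Pisup} and $P\le g$, to find
\[
2\mu\Big|\log\frac{J(\tau)}{J(\sigma)}\Big|
\le|\phi_y(J(\tau))-\phi_y(J(\sigma))|
=\Big|\int_\sigma^\tau(G+P)\Big|\le C(1+n),
\]
where the last integral is taken along the path. Minkowski's inequality,
Lemma~\ref{press} and $H\ge R^{(\gamma-1)/2}/\sqrt L$ then give
\[
\|\Xi(\tau)\|_2\le e^{CL^{3/5}}R^{(\gamma-1)/4}(t-s)\le\int_s^tH .
\]
Now integrate \eqref{polar} in $\tau$, with $\sigma=s$. Discard the term
containing $\Theta$ by \eqref{sign}, and use \eqref{pot2} for $\Omega$. We get
\[
\int_s^t\delta(s,\tau)^2d\tau\le Cn(t-s)
+C\Big(1+Z(n)+\frac n{\sqrt L}\Big)RL\Big(\int_s^tH\Big)^2 .
\]
Finally, $RL(\int_s^tH)^2\le n(t-s)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{twothirds}
Let $1\le n\le L^{3/5}$ and $1\le\Gamma\le L^{2/5}$. Suppose that
$Z(m)\le1+\Gamma L^{-2/5}m$ for all $m\le n$. Then
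$W(n)\le C\sqrt\Gamma\,n^{2/3}$, with $C$ independent of $\Gamma$.
\end{lemma}

\begin{proof}
Let $[s,t]$ be an $n$-window with $s<t$. We approach $t$ by steps controlled
by \eqref{avg}, and then jump to $t$ using \eqref{ptw}. For $k\ge0$ put
\[
I_k=[\,t-2^{-k}(t-s),\ t-2^{-k-1}(t-s)\,],\qquad n_k=\int_{I_k}g ,
\]
and for $k\ge1$ put $m_k=n_{k-1}+n_k$. Then $m_k\le n$ and $\sum m_k\le2n$.

Set $\tau_0=s$. Given $\tau_{k-1}\in I_{k-1}$, apply \eqref{avg} on the
interval from $\tau_{k-1}$ to the right end of $I_k$. This is an $m_k$-window
of length at most $3|I_k|$. By Chebyshev's inequality there is $\tau_k\in I_k$
satisfying both
\[
\delta(\tau_{k-1},\tau_k)^2\le Cm_k(1+\Gamma L^{-2/5}m_k),\qquad
RLH(\tau_k)^2\le\frac{3n_k}{|I_k|}.
\]
Since $\sqrt{RL}\int_{I_i}H\le\sqrt{n_i|I_i|}$, we have
\[
a_k:=RL\,H(\tau_k)\int_{\tau_k}^tH
\le C\sum_{i\ge k}2^{-(i-k)/2}\sqrt{n_kn_i},
\qquad\text{so}\qquad \sum_{k\ge1}a_k\le Cn .
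\]
Hence $a_k\le Cn^{2/3}$ for some $k$ with $1\le k\le\lceil n^{1/3}\rceil$. For
this $k$, the triangle inequality and \eqref{ptw} give
\begin{align*}
\delta(s,t)&\le\sum_{i=1}^k\delta(\tau_{i-1},\tau_i)+\delta(\tau_k,t)\\
&\le C\sqrt{kn}+C\sqrt\Gamma\,L^{-1/5}n+C\sqrt{n+(1+W(n))n^{2/3}} .
\end{align*}
Since $n^{1/3}\le L^{1/5}$, taking the supremum over windows yields
\[
W(n)\le C\sqrt\Gamma\,n^{2/3}+C\sqrt{W(n)\,n^{2/3}} .
\]
As $W(n)$ is finite, the last term can be absorbed.
\end{proof}

We can now close the induction and obtain the main estimate.

\begin{lemma}\label{flux}
Assume \eqref{hyp}. For every path $X$ and all $0<s<t\le S$,
\begin{equation}\label{key}
\Big|\int_s^tG(\tau,X(\tau))\,d\tau\Big|\le CL^{2/5}+CL^{-1/5}\int_s^tg .
\end{equation}
\end{lemma}

\begin{proof}
Consider the dyadic sizes $n_*,2n_*,4n_*,\dots,L^{3/5}$, where
$L^{-2}/2<n_*\le L^{-2}$. We claim that, for a suitable constant $C_1\ge1$,
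\begin{equation}\label{Zind}
Z(n)\le C_1L^{-2/5}n\qquad\text{at each of these sizes.}
\end{equation}
We shall fix $C_1$ first, and then take $R_*$ so large that $2C_1\le L^{2/5}$.

By \eqref{Zbase}, $Z(n_*)\le CL^{-1/2}n_*\le1$, which starts the induction.
Suppose that \eqref{Zind} holds up to the size $n$. By monotonicity,
$Z(m)\le1+2C_1L^{-2/5}m$ for every $m\le n$. Lemma~\ref{twothirds} then gives
\begin{equation}\label{Wind}
W(m)\le C\sqrt{C_1}\,m^{2/3}\qquad(1\le m\le n).
\end{equation}
For $m<1$ we use $W(m)\le m$; there are $O(\log L)$ dyadic sizes in that
range. If $2n\le L^{3/5}$, divide the inequality of Lemma~\ref{double} at size
$m$ by $2m$ and sum over the dyadic sizes $m\le n$:
\begin{align*}
\frac{Z(2n)}{2n}
&\le\frac{Z(n_*)}{n_*}
+\sum_{m\le n}\Big(C\sqrt{\frac{m+\log L}L}\,\frac{W(m)}m+\frac{L^{-3}}m\Big)\\
&\le C\sqrt{C_1}\,L^{-1/2}\bigl((\log L)^{3/2}+n^{1/6}\bigr)
\le C\sqrt{C_1}\,L^{-2/5}.
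\end{align*}
The last constant $C$ does not depend on $C_1$. So the induction closes if
$C_1$ is large, and \eqref{Zind} and \eqref{Wind} hold with $n=L^{3/5}$.

By \eqref{Y} and \eqref{Pisup}, the integral of $G$ along $X$ over an
$L^{3/5}$-window is therefore bounded in absolute value by
\[
C\bigl(1+W(L^{3/5})\bigr)+Z(L^{3/5})\le CL^{2/5}.
\]
The interval $[s,t]$ splits into at most $1+L^{-3/5}\int_s^tg$ such windows.
\end{proof}

\section{Uniform upper bound for the density}\label{dens}

\begin{proposition}\label{bound}
There are $\eps_0>0$ and $C_*$, depending only on $\mu,\gamma,K$ and the data,
such that $\rho\le C_*$ on $[0,T]\times\R^2$ whenever $\eps\le\eps_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the cost of one level.}
Let $r_0\ge\max\{R_*,2\|\rho_0\|_\infty\}$ be a large constant, and put
$r_j=2^jr_0$ and $L_j=\log r_j$. Set $t_0=0$. For $j\ge1$, let $t_j$ be the
first time at which $\|\rho\|_\infty=r_j$, if there is one. For the levels
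that are attained, put
\[
E_j=\int_{t_{j-1}}^{t_j}D,\qquad Q_j=r_j^{-1/2}+\sum_{i=1}^j2^{i-j}E_i .
\]
Then $\sum_jQ_j\le C_2:=3+2E(0)$. We claim that there is $c_0>0$, independent
of $r_0$, such that
\begin{equation}\label{cost}
Q_j\ge\frac{c_0}{r_j^\eps L_j}\qquad
\text{whenever \eqref{hyp} holds with $R=r_j$ and $S=t_j$.}
\end{equation}

Write $R=r_j$ and $L=L_j$. Follow a particle that has density $R$ at time
$t_j$ back to the last time $s$ at which its density was $R/2$. Then $s>0$ and
$s\ge t_{j-1}$. On $[s,t_j]$ the pressure at this particle is at least
$(R/2)^\gamma$. Integrate the last equation in \eqref{basic}, and use
\eqref{H2}, \eqref{key} and \eqref{clock}:
\[
cR^{1-\eps}L^{-1/5}+(R/2)^\gamma(t_j-s)
\le\Big|\int_s^{t_j}G(\tau,X(\tau))\,d\tau\Big|
\le CRL^{4/5}Q_j+CL^{-1/5}R^\gamma(t_j-s).
\]
For large $R_*$ the pressure term on the left absorbs the last term. This
proves \eqref{cost}.

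\emph{Step 2: a logarithmic bound.}
The series $\sum1/L_j$ diverges, so we can fix $j_1$ with
$\frac{c_0}2\sum_{j=1}^{j_1}1/L_j>C_2$. Choose
$0<\eps_0\le(\gamma-1)/(16\gamma)$ with $r_{j_1}^{\eps_0}\le2$. We show that
\begin{equation}\label{logb}
\bar r(t)\le\max\{r_{j_1},2\ell(t)\}.
\end{equation}
We may assume that the level $j_1$ is attained. By the choice of $j_1$, there
is $j\le j_1$ such that
\begin{equation}\label{ind}
Q_j<\frac{c_0}{r_j^\eps L_j},\qquad
\bar r^{\,\eps}\le2\ell^{1/4}\quad\text{on }[0,t_j].
\end{equation}
By \eqref{cost}, any $j$ satisfying \eqref{ind} must violate the second
condition in \eqref{hyp}. That is, $\ell(t_j)>r_j$.

Suppose that the level $j+1$ is attained as well. Then $\bar r\le2\ell$ on
$[t_j,t_{j+1}]$, and $E_{j+1}\le C/r_j$ by \eqref{Edec}. Since $\eps\le1/16$
and $r_0$ is large,
\[
Q_{j+1}\le\tfrac12Q_j+Cr_j^{-1/2}<\frac{c_0}{r_{j+1}^\eps L_{j+1}} .
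\]
Thus \eqref{ind} passes from $j$ to $j+1$. It follows that $\ell(t_j)>r_j$ at
every attained level $j\ge j_1$, which gives \eqref{logb}.

\emph{Step 3: removal of the logarithm.}
By \eqref{logb} and \eqref{Edec}, $\|P\|_2+\|P\|_4\le C$. So \eqref{AB} gives
\[
\bigl(\log(1+A^2)\bigr)'+\frac{B^2}{1+A^2}\le C(1+\ell^2D).
\]
By Lemma~\ref{start} and \eqref{Edec}, it follows that $A\le C$ and
$\int_s^tB^2\le C(1+t-s)$.

Next, $\|\rho u\|_1\le C\sqrt E$, while $\|\rho u\|_{16}\le C\ell^2$ by
\eqref{umom}. Hence $\|\rho u\|_1+\|\rho u\|_8\le C(1+t)^{-c}$. Also
$\|\nabla u\|_4\le C\ell\,(1+B)$ by \eqref{u4}. The formula for $\Pi$, and
\eqref{Fpt} with $p=4$, therefore give
\[
\|\psi\|_\infty\le C,\qquad \int_s^t\|F[u]\|_\infty\le C_3(1+t-s).
\]
By \eqref{VK}, $\theta(\rho)$ increases by at most $C$ along any piece of a
path on which $P\ge C_3$. Since $\theta'(r)\ge2\mu/r$ and $\rho_0$ is bounded,
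the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Take $\eps_0$ and $C_*\ge\|\rho_0\|_\infty$ from Proposition~\ref{bound}, and
put
\[
\tilde\lambda(r)=\lambda(r)+(r-C_*-1)_+^3 .
\]
This law satisfies the hypotheses of Lemma~\ref{exist}, so it has a global
strong solution $(\rho,u)$. As long as $\rho\le C_*+1$, this pair also solves
\eqref{sys} with the law $\lambda$, and Proposition~\ref{bound} gives
$\rho\le C_*$. Since $t\mapsto\|\rho(t)\|_\infty$ is continuous, $\rho\le C_*$
for all time. Thus $(\rho,u)$ is a global strong solution for $\lambda$.

Any other global strong solution for $\lambda$ also satisfies $\rho\le C_*$.
It therefore solves the system with $\tilde\lambda$, and coincides with
$(\rho,u)$ by Lemma~\ref{exist}. The lower bound for the mass in the disc
$|x|<C(1+t)$ follows from the first estimate in \eqref{umom}. \qed

\appendix
\section{Proof of Proposition \ref{forced}}

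We prescribe the motion and read off the force. Let $\rho_0>0$ be smooth and
radial, equal to $1$ for $|x|\le1$ and to $e^{-|x|^2}$ for large $|x|$. Let
\[
V(\tau,y)=-b(\tau)\chi(|y|)\,y .
\]
Here $0\le b\in C_c^\infty(0,1)$ satisfies $2\int_0^1b=\log2$, and $\chi$ is
smooth, equal to $1$ on $[0,1/2]$ and supported in $[0,1)$. In unit time the
flow of $V$ turns the density $1$ into a smooth positive density that equals
$2$ for $|y|\le1/4$.

For $j\ge0$ put $k=\gamma+2$ and
\[
r_j=2^j,\qquad \xi_j=r_j^{-k},\qquad T_j=r_j^{\beta-\gamma},\qquad
\tau_j=\sum_{i<j}T_i,\qquad T=\sum_iT_i .
\]
On $[\tau_j,\tau_{j+1}]$ define
$u=(\xi_j/T_j)V((t-\tau_j)/T_j,x/\xi_j)$, and let $\rho$ solve the mass
equation. By induction, $\rho(\tau_j)=r_j$ for $|x|\le\xi_j$, so
$\rho(t,0)\to\infty$ as $t\to T$. Since $\omega=0$, the forced system holds
with $f=\dot u-\rho^{-1}\nabla G$.

Consider the $j$-th stage. For $|x|\le\xi_j$, scaling, \eqref{H1} and
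$\xi_j\le T_j$ give
\[
|f|\le C\Big(\frac{\xi_j}{T_j^2}+\frac{r_j^\beta/T_j+r_j^\gamma}{r_j\xi_j}\Big)
\le\frac{Cr_j^{\gamma-1}}{\xi_j}.
\]
On the annuli $\xi_{i+1}\le|x|\le\xi_i$ with $i<j$, the fluid is at rest and
$|f|\le Cr_i^{\gamma-1}/\xi_i$. For $|x|\ge1$, $f=\rho_0^{-1}\nabla P(\rho_0)$
decays rapidly. Hence
$\|f\|_2+\|f\|_p\le Cr_j^{\gamma-1+k(1-2/p)}$ during this stage. So
$f\in L^s(0,T;L^2\cap L^p)$ provided that
\[
\beta-\gamma+s\bigl(\gamma-1+k(1-2/p)\bigr)<0 .
\]
The left side equals $\beta-1$ at $(s,p)=(1,2)$ and $\beta+\gamma-2$ at
$(s,p)=(2,2)$. This gives both assertions about $f$, by continuity in $(s,p)$.

Finally, $|u|\le C$, and the $j$-th stage dissipates at most
$Cr_j^\beta\xi_j^2/T_j=Cr_j^\gamma\xi_j^2$. The energy and the total
dissipation are therefore bounded by $C+C\sum_jr_j^\gamma\xi_j^2<\infty$. \qed

\end{document}
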